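# Optimal routing capacity of scale-free networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to a constant factor, the largest packet generation rate that any routing strategy can sustain on a scale-free network of $N$ identical routers, and we construct a fixed routing table that reaches it. For degree exponent $\gamma$, minimum degree $m$ and degree cutoff $K$, the capacity is of order $N/(\ln N+K^{1-(m-1)(\gamma-2)})$. This is proved for linear preferential attachment with $m\ge2$ and for the configuration model with $m\ge3$. In particular, Barabási–Albert networks have capacity of order $N/\ln N$, the same order as random regular networks. Hubs impose a polynomial loss only when $\gamma<2+1/(m-1)$. The table consists of efficient paths with load-dependent node weights and is built in $O(N^2\ln^2N)$ operations.

---

The small-world model of Watts and Strogatz [1] and the scale-free model of Barabási and Albert (BA) [2] have made it possible to ask how the structure of a large network limits the processes running on it. For a communication network, the basic limit is the rate at which packets can be injected before queues grow without bound. Hubs shorten paths, but they also attract traffic. It is therefore important to know how much congestion is forced by the topology and how much can be removed by routing.

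Guimerà et al. [3] and Zhao et al. [4] relate the onset of congestion to the largest betweenness. Yan, Zhou, Hu, Fu and Wang [5] route along *efficient paths*, on which a node of degree $k$ costs $k^\beta$. On BA networks with $N=1225$, they find that $\beta\approx1$ raises the critical rate from about 4 to about 45. Sreenivasan et al. [6] bound every static strategy by vertex separators and ask whether that bound can be reached. Their estimate for the largest load in the configuration model is $N^{\gamma/(\gamma-1)}$, independent of $m$. Danila et al. [7,8] outperform both protocols with an iterative heuristic costing $O(N^3\ln N)$. For $N\le1600$, their fitted largest load is $N^{1.27}$ on BA networks and $N^{1.21}$ on configuration networks [8]. Strategies that respond to queue lengths have also been studied numerically [9].

The rigorous results on power-law graphs concern the loads of *links* [10,11]. A link load of $O(N\ln N)$ on a BA network [11] still allows a load of order $N^{3/2}\ln N$ at the largest hub. To our knowledge, the order of the optimal node-limited capacity has remained unknown. In this letter we determine it.

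We use the traffic model of Ref. [5] on a connected network with $N\ge3$ nodes. The numbers of packets created in successive time steps are independent and identically distributed with mean $R$. Each packet has a uniformly random pair of distinct source and destination. A node forwards at most one packet per step, and packets leave on arrival. The flow is *free* if the number of packets in the network grows sublinearly in time. Let $R_c^*$ be the supremum of the rates at which some strategy gives free flow. The strategy may be random, adaptive and globally informed.

A fixed table assigns one simple path to each ordered pair. The *load* $g(v)$ is the number of these paths on which $v$ is a node other than the last. The critical rate of the table is [3–5]
$$R_c=\frac{N(N-1)}{g_{\max}}.\tag{1}$$
Every smaller rate is sustainable: each node can cycle with period $g_{\max}$ through the pairs it serves, giving each pair its own chain of queues with service rate $1/g_{\max}$. Thus $R_c\le R_c^*$.

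For node weights $w\ge0$ with total $W>0$, give the path $v_0,\dots,v_r$ the cost $\sum_{i<r}w(v_i)$. Let $d_w(s,t)$ be the least cost from $s$ to $t$, and call a minimizing path *$w$-efficient*. Ref. [5] uses $w=k^\beta$. Define the usual dual quantity of multicommodity flow,
$$B=\sup_w\frac1W\sum_{s\ne t}d_w(s,t).\tag{2}$$
Charge $w(v)$ whenever $v$ forwards a packet. At most $W$ is charged per step, while a packet delivered from $s$ to $t$ has been charged at least $d_w(s,t)$. In free flow all but a vanishing fraction of the packets are delivered, so the law of large numbers gives
$$R_c^*\le N(N-1)/B.\tag{3}$$

Short paths through hubs cannot make $B$ small, as the following bound shows. Angular brackets denote averages over nodes.

**Lemma 1.** *On every connected network,*
$$B\ge(N-1)\left[\frac{\ln(N-1)}{\langle\ln k\rangle}-1\right].\tag{4}$$

*Proof.* Take $w(v)=\ln k_v$ and a tree of $w$-efficient paths from $s$. Start a walker at $s$. From $v$ it moves to each child with probability $1/k_v$, and otherwise it stops. A node $t\ne s$ has at most $k_t-1$ children, so the walker stops there with probability at least $e^{-d_w(s,t)}/k_t$. These probabilities sum to at most one. Jensen's inequality gives
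$$\sum_{t\ne s}[d_w(s,t)+\ln k_t]\ge(N-1)\ln(N-1).$$
Sum over $s$ and divide by $W=N\langle\ln k\rangle$. ∎

We now construct the table. Divide the ordered pairs into $J$ groups of $\ell$ pairs each, fix $0<\eta\le1$, and start from shortest paths. Repeat the following update $\lceil2J\ln J\rceil$ times. From the current loads, set
$$w(v)=e^{\eta g(v)/\ell}.\tag{5}$$
Then choose a group uniformly at random and replace its paths by $w$-efficient ones.

Exponential weights are a standard device in flow algorithms [12,13], and the near-optimality of single paths goes back to randomized rounding [14]. The following form of these ideas is the one we need.

**Lemma 2.** *With probability at least $1-1/N$, the final table satisfies*
$$g_{\max}\le e^\eta B+\frac\ell\eta(2\ln N+1).\tag{6}$$

*Proof.* Let $\Phi=\sum_vw(v)$. Let $g_j$ and $g_j'$ be the loads due to group $j$ before and after it is rerouted. For $u,u'\in[0,\eta]$, convexity gives
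$$e^{u'-u}-1\le\frac{e^\eta-1}{\eta}\,u'-\frac{1-e^{-\eta}}{\eta}\,u.$$
Rerouting group $j$ therefore increases $\Phi$ by at most
$$\frac1\ell\sum_vw(v)\left[(e^\eta-1)g_j'(v)-(1-e^{-\eta})g_j(v)\right].$$
By Eq. (2), $\sum_{j,v}w(v)g_j'(v)\le B\Phi$. By Jensen's inequality,
$$\sum_{j,v}w(v)g_j(v)=\frac\ell\eta\sum_vw(v)\ln w(v)\ge\frac\ell\eta\,\Phi\ln\frac\Phi N.$$
Put $\rho=(1-e^{-\eta})/(\eta J)$ and $\psi_*=\eta e^\eta B/\ell$. Averaging over $j$, the expected new value of $\Phi$ is at most $\Phi[1+\rho(\psi_*-\ln(\Phi/N))]$, which is concave in $\Phi$. Hence $\psi=\ln(\mathbb E\Phi/N)$ obeys
$$\psi_{\rm new}-\psi_*\le(1-\rho)(\psi-\psi_*).$$
Initially $\psi\le J$, and $\rho\ge1/(2J)$, so finally $\psi\le\psi_*+1$. By Markov's inequality, $\Phi\le N^2e^{\psi_*+1}$ with probability at least $1-1/N$. Since $e^{\eta g_{\max}/\ell}\le\Phi$, Eq. (6) follows. ∎

The *destination table* groups the pairs by destination, so that $J=N$ and $\ell=N-1$, and takes $\eta=1$. Each update is one run of Dijkstra's algorithm, and the next hop of a packet depends only on its position and destination. With $O(N)$ links, the construction takes $O(N^2\ln^2N)$ arithmetic operations.

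The *pair table* takes $\ell=1$ and $\eta=N^{-1/2}$. Constant weights show that $B\ge N-1$. Equations (1), (3) and (6) then give $R_c=(1-o(1))R_c^*$ for this table.

The main task is to evaluate $B$, which we do for two ensembles.

*Preferential attachment (PA).* Fix $m\ge2$ and $\delta>-m$. The network $G_2$ has two nodes joined by $m$ links. To form $G_n$, node $n$ places $m$ links one after another. Each goes to an older node $u$ with probability proportional to $k_u+\delta$, where $k_u$ is the current degree. Repeated links are allowed. The network considered is $G_N$. Here $\gamma=3+\delta/m$, and we put $K=N^{1/(\gamma-1)}$, the order of the largest degree. The BA model is $\delta=0$.

*Configuration model (CM).* Fix $m\ge3$ and $\gamma>2$, and let $1\le K\le N^{1/(\gamma-1)}$, where $K$ may depend on $N$. Prescribe degrees $k_1\ge\dots\ge k_N=m$ with even sum. For fixed $c_0,C_0>0$, we require that at least $c_0N$ of them equal $m$ and that
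$$c_0\le\frac{k_i}{\min\{K,(N/i)^{1/(\gamma-1)}\}}\le C_0\qquad\text{for all }i.\tag{7}$$
The stubs are matched uniformly at random, and loops and repeated links are kept.

Below, $c$ and $C$ are positive constants that may change from line to line but do not depend on $N$. "With high probability" (w.h.p.) means with probability tending to one.

**Theorem.** *Let $\nu=1-(m-1)(\gamma-2)$, and let $R_c$ be the critical rate of the destination table. In both ensembles, w.h.p. the network is connected and*
$$\frac{c\,N}{\ln N+K^\nu}\le R_c\le R_c^*\le\frac{C\,N}{\ln N+K^\nu}.\tag{8}$$
*For PA with $\nu>0$, the probability is instead at least $1-\zeta$ for any given $\zeta>0$ and all large $N$, with $c$ and $C$ depending on $\zeta$.*

The last clause allows for the fluctuations of the leading hubs. We use the same convention in the proof. For BA networks $\nu=2-m\le0$, so the capacity is of order $N/\ln N$ for every $m\ge2$. The case $m=2$, studied in Ref. [5], lies exactly on the threshold $\nu=0$.

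By Eqs. (1), (3) and (6), it suffices to prove that $B$ is of order $N(\ln N+K^\nu)$. We write
$$\chi=\frac1{\gamma-1},\qquad\sigma=1-\chi,\qquad\theta=m\sigma,$$
so that $\nu=(\gamma-1)(1-\theta)$.

For PA, we have $K^\nu=N^{1-\theta}$ and $\sigma=(m+\delta)/(2m+\delta)$. Let $Z_i(n)$ be the value of $k_i+\delta$ in $G_n$, and let $Z_X(n)$ be its sum over the nodes of a set $X$ that are present. The normalizing sum $D$ for a link of node $n$ is deterministic and satisfies
$$(m+\delta)(n-1)\le D\le(2m+\delta)n,\qquad D=(2m+\delta)n+O(1).\tag{9}$$

For CM, let ${\rm vol}(X)$ be the total degree of $X$, and let $M$ be the number of stubs. Equation (7) gives $mN\le M\le CN$ and, for $|X|=x$,
$${\rm vol}(X)/M\le C\min\{xK/N,\ (x/N)^\sigma\}.\tag{10}$$

We first identify the bottleneck. Call a node outside $X$ *captive* if all its neighbors lie in $X$. If $Q$ nodes are captive, taking $w$ to be the indicator of $X$ gives
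$$B\ge Q\,(N-1-|X|)/|X|.\tag{11}$$
This is a separator bound of the kind used in Ref. [6].

**Lemma 3.** *In both ensembles, $B\ge cN(\ln N+K^\nu)$ w.h.p.*

*Proof.* The mean degree is bounded, so Lemma 1 gives $B\ge cN\ln N$. We may therefore assume $K^\nu\ge\ln N$, which implies $\nu>0$ and $K\to\infty$.

For CM, let $X$ consist of the first $x=\lceil NK^{1-\gamma}\rceil=o(N)$ nodes. Their degrees are at least $cK$, so $V={\rm vol}(X)\ge cNK^{2-\gamma}$. A node of degree $m$ has all its stubs matched into $X$ with probability
$$\pi=\prod_{j=0}^{m-1}\frac{V-j}{M-1-2j}\ge cK^{m(2-\gamma)}.$$
For two such nodes, the same product runs up to $j=2m-1$ and is at most $\pi^2(1+O(1/N))$. The expected number of these captive nodes is at least $cNK^{m(2-\gamma)}\ge cxK^\nu\to\infty$. Chebyshev's inequality gives $Q\ge cxK^\nu$ w.h.p., and Eq. (11) applies.

For PA, take $X=\{1,\dots,m\}$ and let the growth continue indefinitely. Since $\sum1/D$ diverges, each $Z_i$ tends to infinity almost surely. Once $Z_i>1$, placing a link multiplies $1/(Z_i-1)$ by $1-1/D$ in conditional expectation. Thus $1/(Z_i-1)$, divided by the running product of these factors, is a nonnegative martingale and is almost surely bounded. By Eq. (9) the product is of order $n^{-\chi}$, so $\liminf_n Z_i(n)/n^\chi>0$ almost surely.

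Fix a small $\xi>0$. With probability at least $1-\zeta/3$, all $m$ nodes of $X$ have $Z_i\ge cN^\chi$ at time $\lfloor(1-\xi)N\rfloor$. Each later node then links to $1,\dots,m$ with conditional probability at least $cN^{-\theta}$. So w.h.p. at least $Q_0=\lfloor c\xi N^{1-\theta}\rfloor$ nodes do so, for a suitable $c$.

Mark the first $Q_0$ nodes that do so. By Eq. (9), a marked node receives a further link by time $N$ with conditional probability at most $C\xi$. By Markov's inequality, the probability that more than $Q_0/2$ of them do is at most $2C\xi$, which is below $\zeta/3$ for small $\xi$. The others are captive, and Eq. (11) gives $B\ge cN^{2-\theta}=cNK^\nu$. ∎

It remains to show that there is no worse bottleneck. Let $\partial A$ be the set of nodes outside $A$ that have a neighbor in $A$. We use the region-growing method of Leighton and Rao [15]; see Ref. [16] for node capacities. Their general flow–cut bound would multiply the worst bottleneck by $\ln N$. Treating large and small sets separately makes the logarithm additive.

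**Lemma 4.** *Suppose that, for some $0<b\le1/2$ and $\Gamma>0$,*

*(i) $|\partial A|>bN$ whenever $N/4\le|A|\le N/2$;*

*(ii) $|A|\le\Gamma|\partial A|$ whenever $|A|\le N/2$.*

*Then the network is connected and $B\le C_bN(\ln N+\Gamma)$, where $C_b$ depends only on $b$.*

*Proof.* Connectivity follows from (ii). Given $w$, move all nodes of weight greater than $2W/(bN)$ into a set $X$. There are at most $bN/2$ of them. In the remaining network, grow a ball from any node until the next layer has at most $b/2$ times as many nodes as the ball. Remove the ball, move that layer into $X$, and repeat until no nodes remain.

Every ball has radius at most $r=\ln N/\ln(1+b/2)$ and has its boundary in $X$. At the end, $|X|\le bN$. If all balls had at most $N/2$ nodes, some union of them would have between $N/4$ and $N/2$ nodes, contradicting (i). Hence some ball $U$ has more than $N/2$ nodes. Any two of its nodes are joined by a path whose nodes have total weight at most $\Delta=2(2r+1)W/(bN)$.

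Let $f(s)$ be the least cost of a path from $s$ to $U$, with $f=0$ on $U$. For $s\notin U$, the minimum of $f$ over the neighbors of $s$ is $f(s)-w(s)$. For $\lambda\ge0$, put
$$A_\lambda=\{s\notin U:\ f(s)-w(s)>\lambda\}.$$
Every $v\in\partial A_\lambda$ satisfies $f(v)-w(v)\le\lambda<f(v)$. Since $|A_\lambda|<N/2$, condition (ii) gives
$$\sum_sf(s)\le W+\int_0^\infty|A_\lambda|\,d\lambda\le W+\Gamma\int_0^\infty|\partial A_\lambda|\,d\lambda\le(1+\Gamma)W.$$
Finally, $d_w(s,t)\le f(s)+f(t)+\Delta$. Summing over pairs proves the lemma. ∎

The theorem thus follows once (i) and (ii) are established with constant $b$ and
$$\Gamma=C_*(\ln N+K^\nu),\tag{12}$$
where $C_*\ge1$ is a large constant. For PA we use two known facts.

(F1) For every $0<\varepsilon<1/2$ there are $\alpha,c>0$ such that, for large $n$, the following holds with probability at least $1-e^{-cn}$: every set $S$ in $G_n$ with $\varepsilon n\le|S|\le n/2$ has at least $\alpha|S|$ links leaving it. This is Proposition 2.3 of Hazra, van der Hofstad and Ray [17], for their model (d), and it builds on Ref. [11].

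(F2) For each $k$, the fraction of nodes of degree $k$ converges in probability to a limit $p_k$, and $\sum_kkp_k=2m$ [18,19].

These facts settle large sets. The difficulty lies in small sets, whose outgoing links could all end at a few hubs.

**Lemma 5.** *For PA, conditions (i) and (ii) hold w.h.p. with $\Gamma$ as in Eq. (12).*

*Proof.* Let $\varepsilon\le1/4$ be a small constant, chosen in Step 4.

*Step 1: large sets.* By (F1), w.h.p. the stated link expansion holds in every $G_n$ with $\ln N\le n\le N$. The total degree is $2m(N-1)$. So by (F2) there is a constant $L$ such that, w.h.p., the nodes of degree above $L$ have total degree at most $\alpha\varepsilon N/2$.

If $\varepsilon N\le|A|\le N/2$, at least $\alpha\varepsilon N$ links end in $\partial A$. Hence $|\partial A|\ge\alpha\varepsilon N/(2L)$. This proves (i), and also (ii) for these sets.

*Step 2: a uniform bound on hubs.* Fix an integer $q\ge\max\{4m,4/\chi,4/\sigma\}$. We use the degree martingales familiar from Móri [20]. Each link placed after the arrival of node $i$ multiplies $Z_i$ by $1+1/D$ in conditional expectation. It multiplies $Z_i(Z_i+1)\cdots(Z_i+q-1)$ by $1+q/D\le(1+1/D)^q$. The martingale $Z_i/\prod(1+1/D)$ therefore has a $q$th moment bounded uniformly in $i$ and in time. By Eq. (9), the product up to time $n$ is at most $C(n/i)^\chi$. Doob's inequality shows that
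$$\mu_i=\sup_nZ_i(n)(i/n)^\chi\quad\text{satisfies}\quad\mathbb E\mu_i^q\le C.$$

Consequently $Y=\sum_i\mu_i^q/[i(1+\ln i)^2]$ has finite mean. We work on the event $Y\le Y_0$. For $\nu\le0$ we take $Y_0=\ln N$, and for $\nu>0$ we take $Y_0$ to be a large constant depending on $\zeta$.

The sequence $i^{1/q-\chi}(1+\ln i)^{2/q}$ is decreasing. With $q'=q/(q-1)$ and $|X|=x$, Hölder's inequality gives
$$\sum_{i\in X}\mu_ii^{-\chi}\le Y_0^{1/q}\Big[\sum_{i\le x}\big(i^{1/q-\chi}(1+\ln i)^{2/q}\big)^{q'}\Big]^{1/q'}\le\kappa_xx^\sigma,$$
where $\kappa_x=CY_0^{1/q}(1+\ln x)^{2/q}\ge1$. Thus, simultaneously for all $X$ and $n$,
$$Z_X(n)\le\kappa_x\,n\,(x/n)^\sigma.\tag{13}$$
By the choice of $q$, uniformly for $x\le N$,
$$\kappa_x^m=o(\ln N),\qquad\kappa_x=o\big((\ln N)^\sigma\big).\tag{14}$$

*Step 3: a violating set is sparse at all late times.* Suppose that $|A|<\varepsilon N$ and that $A$ violates (ii). Put $X=\partial A$ and $x=|X|$. The network is connected by construction, so $x\ge1$. Let $T=\lceil x\ln N\rceil$, which is at most $|A|$, and let $a_n=|A\cap\{1,\dots,n\}|$. We claim that
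$$a_n<\varepsilon n\qquad\text{for }T\le n\le N.\tag{15}$$
Otherwise, take the last $n$ at which this fails. Then $n<N$ and $\varepsilon n\le a_n\le a_{n+1}<\varepsilon(n+1)\le n/2$. By Step 1, at least $\alpha\varepsilon n$ links of $G_n$ leave $A$, and all of them end in $X$. But $n\ge x\ln N$, so Eqs. (13) and (14) show that the total degree of $X$ in $G_n$ is $o(n)$. This is a contradiction.

*Step 4: counting the sparse sets.* Fix disjoint sets $X$ and $A$, with $A$ satisfying Eq. (15). Let $E(A,X)$ be the event that $\partial A\subseteq X$ and that Eq. (13) holds for this $X$ at all times up to $N$. Reveal the links in order, conditioning on a history consistent with this event. Consider a node $n>T$ and write $a=a_{n-1}$.

If $n\in A$, each of its links must land in $A\cup X$. All links received by $A$ so far come from $A\cup X$, so the attachment weight of $A$ is at most
$$(m+\delta)a+m(a+1+x)\le C(a+x).$$
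By Eqs. (9) and (13), each link lands in $A\cup X$ with probability at most $C[a/n+\kappa_x(x/n)^\sigma]$. Since $m\ge2$ and $a<\varepsilon n$, all $m$ links do so with probability at most
$$C_1\varepsilon\,\frac an+\phi_n,\qquad\phi_n=C_1\kappa_x^m(x/n)^\theta,\tag{16}$$
where $C_1$ depends only on $m$ and $\delta$.

If $n\notin A\cup X$, its first link must avoid $A$. By Eq. (9), this has probability at most $1-\sigma a/n\le e^{-\sigma a/n}$. If $n\in X$, we use the bound $1\le e\cdot e^{-\sigma a/n}$.

It follows that $\mathbb P(E(A,X))$ is at most $e^x$ times a product over $T<n\le N$. The factor for $n$ is given by Eq. (16) if $n\in A$, and is $e^{-\sigma a_{n-1}/n}$ if $n\notin A$.

To sum this product over $A$, introduce
$$z_n=\exp\Big(1-\frac\sigma2\sum_{u=n+1}^N\frac1u\Big).$$
Then $z_N=e$, $z_{n-1}=z_ne^{-\sigma/(2n)}$ and $z_n\le\min\{e,C(n/N)^{\sigma/2}\}$. Choose $\varepsilon$ so that $e^2C_1\varepsilon\le\sigma/2$. For every $0\le a\le n$,
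$$
\begin{aligned}
e^{-\sigma a/n}z_n^a+\Big(C_1\varepsilon\frac an+\phi_n\Big)z_n^{a+1}
&\le z_n^ae^{-\sigma a/n}\Big[1+e^2C_1\varepsilon\frac an+e\phi_nz_n\Big]\\
&\le z_{n-1}^a\exp(e\phi_nz_n).
\end{aligned}
$$
Use this inequality to sum over the membership in $A$ of the nodes $N,N-1,\dots,T+1$, in that order. The first $T$ nodes then contribute at most $(1+e)^T$. Hence
$$\sum_Ae^{|A|}\,\mathbb P(E(A,X))\le e^x(1+e)^T\exp\Big(e\sum_{T<n\le N}\phi_nz_n\Big),\tag{17}$$
where the sum on the left is over the sets satisfying Eq. (15).

If $\theta\ge1$, Eq. (14) gives
$$\sum_n\phi_nz_n\le C\kappa_x^m\sum_{n\le N}\frac xn\Big(\frac nN\Big)^{\sigma/2}\le C\kappa_x^mx\le Cx\ln N.$$
If $\theta<1$, then $Y_0$ is constant and $\kappa_x^mx^\theta\le Cx$, so
$$\sum_n\phi_nz_n\le C\kappa_x^mx^\theta N^{1-\theta}\le CxK^\nu.$$
In both cases the right side of Eq. (17) is at most $\exp[C_2x(\ln N+K^\nu)]$.

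There are at most $N^x$ sets $X$ of size $x$, and a violating set has $|A|>\Gamma x$. With $C_*=C_2+2$, the probability that the events of Steps 1 and 2 hold and a violating set exists is at most
$$\sum_{x\ge1}N^xe^{-\Gamma x}e^{C_2x(\ln N+K^\nu)}\le\sum_{x\ge1}N^{-x}\to0.\qquad∎$$

For the configuration model we can count matchings directly, in the manner of the expansion estimates of Refs. [10,21].

**Lemma 6.** *For CM, conditions (i) and (ii) hold w.h.p. with $\Gamma$ as in Eq. (12).*

*Proof.* Let $\varepsilon>0$ be a small constant. Consider sets with $|A|\le N/2$, and write $V={\rm vol}(A)=yM$. For small $\varepsilon$ we have $y\le1-\varepsilon$ for all these sets, and $y>\varepsilon$ whenever $|A|\ge N/4$.

*Step 1: large volume, $y>\varepsilon$.* The probability that exactly $j$ links leave $A$, when $j$ has the parity of $V$, is
$$\binom Vj\binom{M-V}j\,j!\,\frac{(V-j-1)!!\,(M-V-j-1)!!}{(M-1)!!}.$$
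Let $h(y)=-y\ln y-(1-y)\ln(1-y)$. By Stirling's formula, for sufficiently small $\alpha>0$ and large $M$, this probability is at most $e^{-Mh(y)/2+Mh(\varepsilon)/12}$, uniformly in $j\le\alpha M$ and $\varepsilon\le y\le1-\varepsilon$.

All degrees are at least 3. So for every $z>0$, the number of sets of volume $V$ is at most
$$z^{-V}\prod_i(1+z^{k_i})\le z^{-V}(1+z^3)^{M/3}.$$
The choice $z^3=y/(1-y)$ makes this $e^{Mh(y)/3}$. Summing over $V$ and $j$ gives a total probability of at most $M^2e^{-Mh(\varepsilon)/12}\to0$.

Thus w.h.p. every such set has ${\rm vol}(\partial A)\ge\alpha M$, and Eq. (10) gives $|\partial A|\ge cN$. This proves (i), and also (ii) for these sets.

*Step 2: small volume, $y\le\varepsilon$.* Fix disjoint $A$ and $X$ of sizes $a$ and $x\ge0$ with $a>\Gamma x$, and put $p={\rm vol}(X)/M$. Since $x\le N/\ln N$, Eq. (10) gives $p=o(1)$.

Reveal the partners of the stubs of $A$ one at a time. At least $M/2$ partners are always available. Specifying which $j$ stubs go to $X$ gives
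$$\mathbb P(\partial A\subseteq X)\le\sum_j\binom Vj(2p)^j\Big(\frac{2V}M\Big)^{(V-j)/2}=\big(2p+\sqrt{2V/M}\big)^V.$$
The last expression decreases with $V$ as long as its base is below $1/e$, which holds for small $\varepsilon$ and large $N$. We may therefore replace $V$ by its lower bound $ma$. There are at most $(eN/a)^a$ sets of size $a$. Since $m\ge3$, their total contribution is at most
$$\Big[C\,\frac{Np^m}a+C\sqrt{a/N}\Big]^a,\tag{18}$$
with $C$ independent of $\varepsilon$.

We claim that $Np^m\le Cx\max\{1,K^\nu\}$. For $x\ge1$ put $u=x/N$. Equation (10) gives
$$p^m/u\le C\min\{K^mu^{m-1},\,u^{\theta-1}\}.$$
If $\theta\ge1$, the second entry is at most one. If $\theta<1$, the first entry increases with $u$, the second decreases, and both equal $K^\nu$ at $u=K^{1-\gamma}$. This proves the claim.

Also $a/N\le C\varepsilon$. For small $\varepsilon$ and large $C_*$, the bracket in Eq. (18) is therefore at most $e^{-2}$. The sets $X$ with $x\ge1$ contribute at most
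$$\sum_{x\ge1}N^x\sum_{a>\Gamma x}e^{-2a}\to0.$$
For $x=0$, Eq. (18) is at most $e^{-2a}$ and tends to zero for each fixed $a$. Its sum over $a\ge1$ therefore tends to zero as well. ∎

Lemmas 4–6 give $B\le CN(\ln N+K^\nu)$. Together with Lemma 3, this completes the proof of the theorem.

With the natural cutoff $K=N^{1/(\gamma-1)}$, the result reads
$$
R_c^*\asymp
\begin{cases}
N/\ln N,&\gamma\ge2+\dfrac1{m-1},\\[2mm]
N^{m(\gamma-2)/(\gamma-1)},&2<\gamma<2+\dfrac1{m-1}.
\end{cases}\tag{19}
$$
The estimate of Ref. [6] corresponds to a capacity $N^{(\gamma-2)/(\gamma-1)}$. The true exponent is $m$ times larger, until it saturates at one. The reason is that a node is forced to use the hubs only when all of its links lead to them. Whenever $K^\nu\ge\ln N$, the separator in Lemma 3 has the same order as the optimum. In this regime the separator bound is attained up to a constant, which answers the question of Ref. [6] at the level of scaling.

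The networks used in Ref. [8] are BA networks with $m=3$ and uncorrelated networks with $\gamma=2.5$ and $m=4$. Both parameter sets have $\nu<0$, so the optimal largest load in the corresponding ensembles is of order $N\ln N$. The fitted powers $1.27$ and $1.21$ therefore cannot be the asymptotic exponents of the optimum. They are compatible with the local slope $1+1/\ln N$ of $N\ln N$, which falls from $1.31$ to $1.14$ between $N=25$ and $N=1600$. The destination table also keeps paths short. The total length of its paths is $\sum_vg(v)$, so their mean length is at most $g_{\max}/(N-1)$, which is $O(\ln N)$ when $\nu\le0$.

Several questions remain. We have not determined the constant in Eq. (8), although Lemma 1 gives $R_c^*\le(1+o(1))\ln(2m)\,N/\ln N$ for PA. Nor have we determined the asymptotic capacity of the degree rule of Ref. [5]. What is proved is that no choice of $\beta$, and no adaptive strategy, can outperform the destination table by more than a constant factor, or the pair table by more than a factor $1+o(1)$. The theorem concerns the ensembles as defined above, with repeated links allowed, and does not cover the configuration model with $m=2$. It would also be useful to know whether routers with only local information can reach the same order of capacity.

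---

[1] D. J. Watts and S. H. Strogatz, Nature **393**, 440 (1998).

[2] A.-L. Barabási and R. Albert, Science **286**, 509 (1999).

[3] R. Guimerà, A. Díaz-Guilera, F. Vega-Redondo, A. Cabrales, and A. Arenas, Phys. Rev. Lett. **89**, 248701 (2002).

[4] L. Zhao, Y.-C. Lai, K. Park, and N. Ye, Phys. Rev. E **71**, 026125 (2005).

[5] G. Yan, T. Zhou, B. Hu, Z.-Q. Fu, and B.-H. Wang, Phys. Rev. E **73**, 046108 (2006); arXiv:cond-mat/0505366.

[6] S. Sreenivasan, R. Cohen, E. López, Z. Toroczkai, and H. E. Stanley, arXiv:cs/0604023; Phys. Rev. E **75**, 036105 (2007).

[7] B. Danila, Y. Yu, J. A. Marsh, and K. E. Bassler, Phys. Rev. E **74**, 046106 (2006).

[8] B. Danila, Y. Yu, J. A. Marsh, and K. E. Bassler, Chaos **17**, 026102 (2007); arXiv:cond-mat/0701184.

[9] X. Ling, M.-B. Hu, R. Jiang, and Q.-S. Wu, Phys. Rev. E **81**, 016113 (2010).

[10] C. Gkantsidis, M. Mihail, and A. Saberi, *Conductance and congestion in power law graphs*, Proc. ACM SIGMETRICS (2003).

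[11] M. Mihail, C. Papadimitriou, and A. Saberi, J. Comput. Syst. Sci. **72**, 239 (2006).

[12] F. Shahrokhi and D. W. Matula, J. ACM **37**, 318 (1990).

[13] J. Aspnes, Y. Azar, A. Fiat, S. Plotkin, and O. Waarts, J. ACM **44**, 486 (1997).

[14] P. Raghavan and C. D. Thompson, Combinatorica **7**, 365 (1987).

[15] T. Leighton and S. Rao, J. ACM **46**, 787 (1999).

[16] U. Feige, M. Hajiaghayi, and J. R. Lee, SIAM J. Comput. **38**, 629 (2008).

[17] R. S. Hazra, R. van der Hofstad, and R. Ray, *Percolation on preferential attachment models*, arXiv:2312.14085.

[18] N. Berger, C. Borgs, J. T. Chayes, and A. Saberi, Ann. Probab. **42**, 1 (2014).

[19] A. Garavaglia, R. S. Hazra, R. van der Hofstad, and R. Ray, *Universality of the local limit of preferential attachment models*, arXiv:2212.05551.

[20] T. F. Móri, Combin. Probab. Comput. **14**, 339 (2005).

[21] B. Bollobás, European J. Combin. **9**, 241 (1988).
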